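\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BB}{\mathbb B}
\newcommand{\NN}{\mathcal N}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent\textit{#1:}}{\hfill$\square$\par\medskip}

\begin{document}

\title[Unknottedness]{An unknottedness result for self shrinkers of arbitrary topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article we show that properly embedded self shrinkers in $\R^3$ are unknotted, with no assumption on their genus, number of ends or asymptotics: two of them are ambiently isotopic exactly when they have the same genus and the same arrangement of ends. In particular every shrinker with one end is topologically standard. This was previously known for finite topology. The geometric input is a localization of Lawson's $\pi_1$ surjectivity criterion to the points of the sphere at infinity.
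\end{abstract}
\maketitle

\section{Introduction}

Self shrinkers describe the mean curvature flow at its singularities, and a basic question is whether they can be knotted. Mramor \cite{Mra} showed they cannot when they are compact or have just one end, which is asymptotically conical. Chu and Franz \cite{CF} have since classified the shrinkers of finite topology up to isotopy. In this article we remove the assumption of finite topology:

\begin{thm}\label{main}
Two properly embedded self shrinkers $M,M'\subset\R^3$ are ambiently isotopic if and only if they have the same genus and there is a homeomorphism between their spaces of ends which matches the nonplanar ends and the signed cuts of $M$ with those of $M'$.
\end{thm}

The genus and the number of ends may be infinite. An end is \emph{nonplanar} if each of its neighborhoods has positive genus. Cuts record how the ends are arranged in space. Denote by $W_+$ and $W_-$ the closures of the two components of $\R^3\setminus M$. A \emph{cut} is a partition of the ends of $M$ into two nonempty sets lying on opposite sides of a properly embedded topological plane which meets $M$ in a compact set. Outside a compact set this plane lies in $W_+$ or in $W_-$, and this is the \emph{sign} of the cut. In the theorem the labels $\pm$ may be exchanged for one of the surfaces. These data are plainly preserved by isotopies, so the content of the theorem is that there is no further invariant. With at most two ends the cuts carry no information, and we obtain:

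\begin{cor}\label{cor}
A properly embedded self shrinker in $\R^3$ with one end is topologically standard: it is ambiently isotopic to a plane with $g$ trivial handles, where $0\le g\le\infty$ is its genus. One with two ends is ambiently isotopic to a round cylinder with a locally finite family of trivial handles.
\end{cor}

The compact case is due to Mramor and S. Wang \cite{MW}, following Lawson's theorem for minimal surfaces in $S^3$ \cite{L}. One and two asymptotically conical ends were treated in \cite{Mra,Mra2}. Chu and Franz showed that shrinkers of finite topology are determined by their genus and their graph at infinity, the tree dual to the curves in which they meet a large sphere. In that case the cuts are obtained by dividing the branches at a vertex into two groups, so theorem \ref{main} contains their result. Passing from it to ours corresponds, for classical minimal surfaces, to passing from the theorem of Meeks and Yau \cite{MY} to those of Frohman and Meeks \cite{FM1,FM2}.

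A shrinker of finite genus has finite topology \cite{SW}, so the new cases are those of infinite genus. We know neither an example of such a shrinker nor a proof that none exists. There is also no counterpart for them of L. Wang's description of the ends \cite{Lu}, which our proof does not use. Chu and Franz proceed by showing that a shrinker is a Heegaard splitting of every large ball. This suffices when nothing happens outside a large ball, but an example in section \ref{remarks} shows that it does not suffice in general. We need instead a statement at infinity, which holds in all dimensions.

Identify $\R^{n+1}$ with the interior of the closed unit ball $\BB$ by $x\mapsto x/(1+|x|)$. An \emph{arc} is a path with endpoints on $M$ which stays in the closure $W$ of one component of $\R^{n+1}\setminus M$. It is \emph{inessential in} a set $O$ if it is homotopic in $W\cap O$, with fixed endpoints, to a path in $M$.

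\begin{thm}\label{arcs}
Let $M^n\subset\R^{n+1}$ be a properly embedded self shrinker. Then:
\begin{enumerate}
\item Every arc is inessential in $\R^{n+1}$.
\item For every $\epsilon>0$ there is $\delta>0$ such that every arc of diameter less than $\delta$ is inessential in a set of diameter less than $\epsilon$, where diameters are measured in $\BB$.
\end{enumerate}
\end{thm}

Item (1) is Lawson's criterion, verified in $\R^3$ in the works above, and item (2) is the point. We prove both in section \ref{sec:arcs} by following the shortest essential arc in a family of hyperbolic metrics. These metrics come from Ilmanen's localized avoidance principle, see appendix C of \cite{CCMS}. A single such metric was used for Frankel theorems by Naff and Zhu \cite{NZ}, and in a covering space in \cite{CF}.

In section \ref{sec:ends} we deduce that $M$ is a Heegaard splitting of arbitrarily small neighborhoods of its ends, and that every nonplanar end contains infinitely many trivial handles. These handles pay for the stabilizations in the Reidemeister--Singer theorem, and in section \ref{sec:proof} we build a diffeomorphism by a back and forth argument. The plan of combining stable equivalence with an infinite supply of trivial handles is that of Frohman and Meeks \cite{FM1}, see also Taylor \cite{Tay}.

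\section{Background on self shrinkers and Heegaard splittings}

A self shrinker is a hypersurface with $\vec H=-x^\perp/2$, or equivalently one for which $\sqrt{-t}\,M$, $t<0$, is a mean curvature flow. Ours are smooth, properly embedded and without boundary. By Ding and Xin \cite[Theorem 1.1]{DX} they have at most Euclidean volume growth. We write $r=|x|$ and $B_\rho=\{r\le\rho\}$, and say that a set lies \emph{over} $P\subset S^2$ if it lies in the cone over $P$. Radii at which we cut a surface are always regular values of $r$ on it. Corners are rounded without comment.

Let $Y\subset\R^3$ be a compact connected 3-manifold. Let $F\subset Y$ be a properly embedded surface which meets every component of $\partial Y$ and divides $Y$ into sides $C_\pm$, and put $R_\pm=C_\pm\cap\partial Y$. We call $F$ a \emph{Heegaard surface} if it is connected and both maps $\pi_1(F)\to\pi_1(C_\pm)$ are onto, that is, if every arc in $Y$ is inessential in $Y$. The sides then have connected boundary and so are irreducible. By the loop theorem and \cite[Theorem 10.2]{Hem} they are compression bodies: $C_\pm$ is $R_\pm\times[0,1]$ with 1-handles attached along $R_\pm\times\{1\}$.

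A \emph{trivial handle} is a ball meeting a surface in a standardly embedded punctured torus. Trivial handles can be slid anywhere along a connected surface, and adding or deleting them does not affect the Heegaard property. When we compare two surfaces in $Y$ we assume that they agree near $\partial Y$, together with their sides. They are \emph{equivalent} if a diffeomorphism which is the identity near $\partial Y$ takes one to the other. We use three classical theorems.

\begin{enumerate}[label=(H\arabic*)]
\item (Waldhausen \cite{Wa1}) A closed surface dividing $S^3$ into handlebodies is a sphere with trivial handles. Hence two Heegaard surfaces of a ball with one boundary curve and the same genus are equivalent.
\item (Reidemeister--Singer; see \cite[Section 2]{JTZ} for surfaces with boundary) Any two Heegaard surfaces of $Y$ with the same boundary become equivalent after adding finitely many trivial handles to each.
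\item (Haken; see \cite[Lemma 1.1]{CG}) Let $F$ divide a compact 3-manifold into two compression bodies, where now $R_\pm$ may have closed components of positive genus. An essential sphere can be changed, by isotopies, by compressions and by discarding spheres which bound balls, into disjoint spheres that each meet $F$ in one curve.
\end{enumerate}

The next two lemmas are close to Frohman's classification of splittings of the ball \cite{Fr2}. We need them relative to the boundary.

\begin{lem}\label{cap}
Let $F$ be a Heegaard surface of $Y$. Suppose a curve $c\subset\partial F$ bounds a disc $\Delta\subset\partial Y$ containing no other curve of $\partial F$, and is not the only curve on its component of $\partial Y$. Let $\widehat F$ be $F$ capped off with $\Delta$ and pushed off $\partial Y$ there. Then $\widehat F$ is a Heegaard surface, and its equivalence class determines that of $F$.
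\end{lem}
\begin{pf}
Say $\Delta\subset R_-$. The negative side of $\widehat F$ is a copy of $C_-$, and its positive side $\widehat C$ is $C_+$ with a 2-handle attached along $c$, so $\widehat F$ is Heegaard. We recover $F$ by tubing $\widehat F$ along the cocore $\alpha$ of this handle, which runs from the center $q$ of $\Delta$ to $\widehat F$. It is vertical: some system of discs missing $\alpha$ cuts $\widehat C$ into a product $(R_+\cup\Delta)\times[0,1]$ in which $\alpha$ is a fiber.

So it suffices that any two vertical paths from $q$ are isotopic, with the other endpoint moving in $\widehat F$. We recall why (compare \cite{Sch}). Any two such disc systems are related by isotopies and slides \cite[Appendix B]{Bon}, and the slides can be made to avoid the endpoint of $\alpha$, which keeps $\alpha$ vertical. After an isotopy both paths are therefore vertical for the same system. They are then isotopic, because the product structure is unique up to isotopy \cite[Lemma 3.5]{Wa2}.
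\end{pf}

\begin{lem}\label{unique}
Two Heegaard surfaces of $Y$ with the same boundary are equivalent in each of the following cases:
\begin{enumerate}
\item $Y$ is a ball and they have the same genus.
\item $\partial Y$ is a torus on which exactly two of their boundary curves are essential, and they are planar.
\item $Y\cong S^2\times[0,1]$ and they are planar.
\end{enumerate}
\end{lem}
\begin{pf}
Use lemma \ref{cap} to cap off innermost curves for as long as possible. In case (1) a single curve remains and (H1) applies. In case (2) the surfaces and $R_\pm$ become annuli. By the Euler characteristic the sides have no 1-handles, so both surfaces are parallel to $R_+$. In case (3) the surfaces become annuli joining the two spheres. Each divides $Y$ into two balls by Alexander's theorem, and a diffeomorphism between the annuli extends over these balls.
\end{pf}

We end this section with some Morse theory, in the spirit of Meeks \cite{Me}.

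\begin{lem}\label{morse}
Let $N\subset\R^3$ be a closed connected three dimensional submanifold which outside $B_s$ is the cone over a compact surface $P\subset S^2$, and write $N_\rho=N\cap B_\rho$. Let $\Sigma$ be a properly embedded surface which is transverse to $\partial N$ and meets each of its compact components. Suppose that in $\{r\ge s\}$ the surface $\Sigma$ misses $\partial N$, meets every sphere over each component of $P$, and $r$ is a Morse function on $\Sigma\cap N$ without local minima.
\begin{enumerate}
\item If $\Sigma$ is Heegaard in $N_\rho$ for one $\rho\ge s$, then it is so for all larger $\rho$.
\item If every arc in $N$ is inessential in $N$, then $\Sigma$ is Heegaard in $N_\rho$ for all large $\rho$.
\end{enumerate}
\end{lem}
\begin{pf}
Passing a critical point of index $k\in\{1,2\}$ attaches a $k$-cell to $\Sigma$. The same cell is attached to one side of $\Sigma$, and the other side is unchanged up to homotopy. Thus for $s\le\rho<\rho'$ each side in $N_{\rho'}$ is obtained, up to homotopy, from its part in $N_\rho$ together with $\Sigma\cap N_{\rho'}$ by attaching cells of dimension at least two. Hence every arc in $N_{\rho'}$ is homotopic there to a concatenation of paths in $\Sigma$ and arcs in $N_\rho$. This gives (1). For (2), fix $\rho\ge s$. By compactness, finitely many arcs together with paths in $\Sigma$ generate all arcs in $N_\rho$, and these finitely many are inessential in $N_{\rho'}$ once $\rho'$ is large.
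\end{pf}

\section{Arcs near infinity}\label{sec:arcs}

\subsection{The shortest essential arc}
Let $M^n$ be a shrinker and $W$ the closure of a component of its complement. Fix $v\in\R^{n+1}$ and $a>0$, and for $\lambda>0$ put
\begin{equation}
u_\lambda(x)=a\lambda^2+2n+1-|x-\lambda v|^2,\qquad D_\lambda=\{u_\lambda>0\},\qquad L_\lambda(\gamma)=\lambda\int_\gamma\frac{ds}{u_\lambda}.
\end{equation}

\begin{lem}\label{short}
Suppose an open set $O$ contains $\overline{D_\lambda}$ for all $\lambda\ge\lambda_0>0$. Then there is $\ell>0$ such that, for every $\lambda\ge\lambda_0$, each arc $\gamma\subset W\cap D_\lambda$ with $L_\lambda(\gamma)<\ell$ is inessential in $O$.
\end{lem}
\begin{pf}
Call an arc in $W$ essential if it is not inessential in $O$. Fix $\lambda_1\ge\lambda_0$ and consider the pairs $(\lambda,\gamma)$ with $\lambda\in[\lambda_0,\lambda_1]$ and $\gamma\subset D_\lambda$ essential. Suppose there are some. These arcs lie in a compact subset of $O$, so their Euclidean lengths are bounded below. A bound on $L_\lambda(\gamma)$ bounds the oscillation of $\log u_\lambda$ along $\gamma$, and hence bounds $u_\lambda$ below on $\gamma$ and the length of $\gamma$ above. Uniform limits of essential arcs are essential, so $L_\lambda(\gamma)$ attains a positive minimum. We will show that a minimizing pair has $\lambda=\lambda_0$. The minimum is then independent of $\lambda_1$, which proves the lemma.

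A minimizer $\gamma$ meets $M$ only at its endpoints, since otherwise it splits into two shorter arcs, one of them essential. So it is a geodesic of $g=u^{-2}|dx|^2$, where $u=u_\lambda$. It is orthogonal to $M$ and stable among paths with endpoints on $M$. With $b=a\lambda^2+2n+1$ we have $|\nabla u|^2=4(b-u)$, and $g$ has constant curvature $-4b$. Parameterize $\gamma$ by Euclidean arclength, with unit tangent $T$. The geodesic equation $(T/u)'=\nabla(1/u)$ gives $u''=-2-|\nabla^\perp u|^2/u$, and so
\begin{equation}\label{ode}
\Big(\frac{u'}{u^2}\Big)'+\frac{u'^2+4b}{u^3}=\frac{4b-|\nabla u|^2-2u}{u^3}=\frac2{u^2}.
\end{equation}
Let $e_1,\dots,e_n$ be a parallel orthonormal normal frame along $\gamma$ for $g$, and use the variation fields $e_i/u$, which are tangent to $M$ at the endpoints. The mean curvature of $M$ for $g$ in the direction $uT$ is $u\langle\vec H,T\rangle+nu'$. Summing the second variations and using \eqref{ode},
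\[
0\le n\int_\gamma\frac{u'^2+4b}{u^3}\,ds+\Big[\frac{\langle\vec H,T\rangle}{u}+\frac{nu'}{u^2}\Big]=2n\int_\gamma\frac{ds}{u^2}+\Big[\frac{\langle\vec H,T\rangle}{u}\Big],
\]
where brackets denote the difference of the values at the endpoints. There $\langle\vec H,T\rangle=-\langle x,T\rangle/2$, and along $\gamma$ we have $(\langle x,T\rangle/u)'=(u-\langle x,\nabla u\rangle)/u^2$. Therefore
\begin{equation}\label{stab}
\int_\gamma\frac{4n-u+\langle x,\nabla u\rangle}{u^2}\,ds\ge0.
\end{equation}
By homogeneity $\lambda\partial_\lambda u+\langle x,\nabla u\rangle=2(u-2n-1)$. Keeping $\gamma$ fixed, \eqref{stab} then gives
\[
\partial_\lambda L_\lambda(\gamma)=\int_\gamma\frac{u-\lambda\partial_\lambda u}{u^2}\,ds=\int_\gamma\frac{4n+2-u+\langle x,\nabla u\rangle}{u^2}\,ds>0.
\]
If $\lambda>\lambda_0$ we could thus lower $L_\lambda(\gamma)$ by decreasing $\lambda$.
\end{pf}

\begin{pf}[Proof of theorem \ref{arcs}]
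Take $v=0$, $a=1$ and $O=\R^{n+1}$. For a fixed rectifiable arc $L_\lambda(\gamma)\to0$ as $\lambda\to\infty$, which gives (1). In particular each $W$ has connected boundary, so $M$ is connected.

For (2), by compactness of $\BB$ it suffices to show that every open neighborhood $O$ of a point $v\in\BB$ contains a neighborhood $O'$ whose arcs are inessential in $O$. This is clear unless $v\in\partial\BB\cap\overline M$. In that case, viewing $v$ as a unit vector,
\begin{equation}\label{near}
\operatorname{dist}(\lambda v,M)\le\sqrt{2n}\quad\text{for all }\lambda>0
\end{equation}
in the Euclidean metric (compare \cite{Song}). Indeed, otherwise comparison with a shrinking sphere shows that $\sqrt{-t}\,M$ avoids a fixed ball about $\lambda v$ for all $t\in[-1,0)$, so that $M$ avoids a neighborhood of $v$ in $\BB$.

Choose $a$ small and $\lambda_0$ large so that $\overline{D_\lambda}\subset O$ for $\lambda\ge\lambda_0$. On the ball of radius $\sqrt a\,\lambda/2$ about $\lambda v$ we have $u_\lambda\ge3a\lambda^2/4$. So by lemma \ref{short} there is $\beta\in(0,1)$ such that, for $\lambda\ge\lambda_0$, every arc of length less than $\beta\lambda$ which passes within $\beta\lambda$ of $\lambda v$ is inessential in $O$. Let $O'$ be given by $|x|>\lambda_0+10\sqrt{2n}/\beta$ and $\big|x/|x|-v\big|<\beta/10$. By \eqref{near} each $x\in O'$ is joined to a nearest point of $M$ by a segment of length at most $\beta|x|/5$. Subdivide an arc in $O'$ finely and insert these segments at the division points. The arc becomes a concatenation of arcs of the kind just described, so it is inessential in $O$.
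\end{pf}

\subsection{Admissible surfaces}
From now on $n=2$, and we use only the following properties of a shrinker.

\begin{defn}
A noncompact, connected, properly embedded surface $M\subset\R^3$ is admissible if it satisfies items (1) and (2) of theorem \ref{arcs}, has at most quadratic area growth, and outside a compact set $r$ is a Morse function on $M$ without local minima.
\end{defn}

A generic translate of a noncompact shrinker is admissible. Indeed, $|x-p|^2$ is Morse on $M$ for almost every $p$, and at a critical point $\Delta|x-p|^2=4-\langle x-p,x\rangle$, which is negative for large $|x|$. Translations extend to homeomorphisms of $\BB$, so they preserve item (2).

Until section \ref{sec:proof}, $M$ is admissible and distances are measured in $\BB$. The \emph{link} of a subset of $M$ is the intersection of its closure with $S^2=\partial\BB$. Let $\Lambda$ be the link of $M$ and $\Omega=S^2\setminus\Lambda$. For an end $e$, let $\Lambda_e$ be the intersection of the links of its neighborhoods.

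\begin{lem}\label{link}
\begin{enumerate}
\item For every $\epsilon>0$ there is $\delta>0$ such that points of $M$ at distance less than $\delta$ are joined by a path in $M$ of diameter less than $\epsilon$, and every loop in $S^2$ lying within $\delta$ of $\Lambda$ is uniformly $\epsilon$-close to a loop in $M$.
\item Distinct components of $M\setminus B_R$ have disjoint links, and $e\mapsto\Lambda_e$ is a bijection from the ends of $M$ to the components of $\Lambda$.
\item Every neighborhood $O$ of $\Lambda$ in $\BB$ contains a neighborhood of $\Lambda$ whose arcs are inessential in $O$.
\end{enumerate}
\end{lem}
\begin{pf}
A short path between two points of $M$ which is transverse to $M$ is a concatenation of small arcs, and we push each of them into $M$. Given a loop near $\Lambda$, approximate it by a chain of points of $M$ and join consecutive ones in this way. This proves (1).

If two components of $M\setminus B_R$ had a common limit point in $S^2$, then by (1) they would be joined outside $B_R$. So their links divide $\Lambda$ into finitely many disjoint closed sets. Each $\Lambda_e$ is a nested intersection of compact connected subsets of $\BB$, so it is nonempty and connected, and (2) follows.

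For (3), subdivide an arc lying close to $\Lambda$ and join the division points to $M$ by short segments, each stopped when it first meets $M$. This writes the arc as a concatenation of small arcs near $\Lambda$, which are inessential in $O$.
\end{pf}

\section{The structure of the ends}\label{sec:ends}

The cone over a compact connected subset of $\Omega$ lies in $W_+$ or in $W_-$ outside a large ball, and we give the subset this sign. A \emph{domain} is a compact connected subsurface $P\subset S^2$ which meets $\Lambda$, and each of whose boundary curves lies in $\Omega$ and has points of $\Lambda$ on both sides. The ends \emph{in} $P$ are those with $\Lambda_e\subset P$. They form a compact open set of ends. If finitely many disjoint domains cover $\Lambda$, we call the closure of their complement a \emph{gap}. It may be empty.

Gaps lie in the union $\widehat\Omega$ of those components of $\Omega$ which are not simply connected. Conversely, each compact subset of $\widehat\Omega$ lies in the interior of a gap. To see this, enlarge a neighborhood of it until every component contains a curve separating $\Lambda$, and add the complementary pieces which miss $\Lambda$.

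\subsection{Cuts}

\begin{lem}\label{cuts}
The cuts of $M$ are exactly the partitions of the ends into two nonempty sets induced by simple closed curves in $\Omega$. The sign of a cut is well defined, and is the sign of any curve inducing it.
\end{lem}
\begin{pf}
The cone over such a curve, capped off on a large sphere, is a plane as required. Conversely, let a plane $\Pi$ define a cut and take $R$ with $\Pi\cap M$ inside $B_R$. Let $U_1,U_2$ be the parts of $M\setminus B_R$ on the two sides of $\Pi$, with links $\Lambda_1,\Lambda_2$.

We claim that a simple closed curve $c\subset S^2$ close enough to $\Lambda_1$ does not separate $\Lambda_2$. Join the components of $U_2$ by finitely many paths on their side of $\Pi$, and let $T$ be the closure in $\BB$ of the result. It is connected, contains $\Lambda_2$ and misses $\Lambda_1$. By lemma \ref{link}, $c$ is homotopic in $\BB\setminus T$ to a loop in $U_1$. By Mayer--Vietoris this loop bounds on its own side of $\Pi$. So $c$ bounds a mod 2 chain in $\BB\setminus T$ which meets $S^2$ only in $c$. Such a chain separates the two discs of $S^2\setminus c$ in $\BB$, and the claim follows. It also holds with the indices exchanged.

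Take a thin compact neighborhood $P$ of $\Lambda$ in $S^2$, each component of which meets exactly one of $\Lambda_1,\Lambda_2$. The components of $P$ and of its complement are the vertices of a bipartite tree. By the claim, the subtrees spanned by the two types of components of $P$ share no component of $P$. So they are disjoint, or meet in a single complementary vertex. In either case there is a component $Q$ of $S^2\setminus P$ each of whose complementary discs meets at most one of $\Lambda_1,\Lambda_2$. A curve in $Q$ separating the two types of discs induces the cut.

Finally, suppose planes $\Pi_\pm$ of signs $\pm$ define the same cut. Let $\chi_\pm$ be the indicator function of the side of $\Pi_\pm$ containing the first class of ends. Outside a large ball $\chi_+=\chi_-$ on $M$. So the function equal to $\chi_-$ on $W_+$ and to $\chi_+$ on $W_-$ is locally constant there, hence constant. But it takes both values on $M$.
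\end{pf}

\subsection{Heegaard regions}
A \emph{region} is a closed connected three dimensional submanifold $N\subset\R^3$, with boundary transverse to $M$, which outside a ball is the cone over a nonempty finite disjoint union of domains, its \emph{base}. We call $N_\rho=N\cap B_\rho$ a \emph{truncation}, and $N$ a \emph{Heegaard region} if $M$ is Heegaard in all its large truncations. By lemma \ref{morse}, $\R^3$ is a Heegaard region.

\begin{lem}\label{regions}
For every gap $Q$ and every $R$ there are finitely many disjoint Heegaard regions which miss $B_R$ and the cone over $Q$, and which contain $M$ outside a compact set.
\end{lem}
\begin{pf}
Enlarge $Q$ slightly and take $R$ large. Let $V$ be the closure of the complement of the union of $B_R$ and the cone over $Q$, and put $V_\pm=V\cap W_\pm$. It suffices to find the regions in $V$.

By lemma \ref{link}(3) there are a compact neighborhood $P\subset S^2\setminus Q$ of $\Lambda$, each component of which meets $\Lambda$, and $s>R$, such that all arcs in $X=\{\rho\theta:\rho\ge s,\ \theta\in P\}$ are inessential in $V$. Add to $P$ those components of its complement which are discs. These miss $Q$. For large $s$ the cones over them miss $M$ and arcs can be pushed out of them, so the property of $X$ persists. Now $P$ is a union of domains, and we may assume $M\setminus B_s\subset X$.

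Let $N_+$ be the union of $X\cap W_+$ with a thin collar of $M\cap V\cap B_s$ in $V_+$. Every arc in $N_+$ is inessential in $V$. The frontier $Z$ of $N_+$ in $V_+$ is a surface of finite topology. If $Z$ has a compressing disc in $V_+$, add a neighborhood of the disc to $N_+$ or remove it from $N_+$, according to the side on which it lies. The first operation attaches a 2-handle and the second shrinks $N_+$, so arcs in $N_+$ remain inessential in $V$. After finitely many steps $Z$ is incompressible, and then each component of $N_+$ is $\pi_1$-injective in $V_+$. Since $M\cap V\subset N_+$, every arc in $N_+$ is now inessential in $N_+$ itself. Discard the components of $N_+$ which miss $M$, all of which are compact.

We may assume that $Z$ has no closed component. Indeed, $-r$ has no critical points of index two on $M\cap V$, so by Morse theory $V_+\cap B_\rho$ has the homotopy type of a graph. A closed component of $Z$ is therefore a sphere. The ball it bounds misses the connected unbounded set $M\cup(\R^3\setminus V)$, and we add this ball to $N_+$.

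Construct $N_-$ in the same way. By lemma \ref{morse}(2) the noncompact components of $N_+\cup N_-$ are Heegaard regions.
\end{pf}

\subsection{Nonplanar ends}

\begin{lem}\label{handles}
A region whose base contains a nonplanar end contains trivial handles of $M$ outside every ball.
\end{lem}
\begin{pf}
Let $e$ be the end. By lemma \ref{regions} it suffices to find one trivial handle in any Heegaard region $N$ whose base contains $e$. Cycles and intersection numbers are taken mod 2.

We first find small loops which intersect. For each $\eta>0$ there is a compact $K_\eta\subset M$ such that every cycle in $M$ is homologous to the sum of a cycle in $K_\eta$ and loops of diameter less than $\eta$. Indeed, take a sufficiently dense finite subset of $M$, join nearby points by the paths of lemma \ref{link}(1), and let $K_\eta$ be the union. Any loop is shadowed by a loop in $K_\eta$, and can be joined to it by many small paths.

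Given $\epsilon>0$, choose $\eta<\epsilon$ less than half the distance from $K_\epsilon$ to $S^2$. As $e$ is nonplanar, there are loops $a,b\subset M\setminus K_\eta$ within $\eta$ of $\Lambda_e$ with $a\cdot b=1$. Decomposing $a$ gives a loop $a'$ of diameter less than $\eta$ with $a'\cdot b=1$. It meets $b$, so it lies within $2\eta$ of $\Lambda_e$ and misses $K_\epsilon$. Decomposing $b$ then gives a loop $b'$ of diameter less than $\epsilon$ with $a'\cdot b'=1$.

Next we find a small compressing disc. Contract $a'$ by a small singular disc transverse to $M$. The preimage of $M$ divides this disc into planar pieces, each mapped to one side, whose boundaries add up to $a'$. So one piece, mapped to $W_+$ say, has boundary with odd intersection with $b'$. Cut it along arcs into a disc, and push these arcs into $M$ by item (2) of theorem \ref{arcs}. We get a singular disc in $W_+$ whose boundary lies in $M$ and has odd intersection with $b'$. For small $\epsilon$ this disc and $b'$ lie in an open set $G\subset N$ which is convex in $\BB$. The loop theorem gives an embedded disc $D\subset W_+\cap G$ with $\partial D\cdot b'=1$. Then $\partial D$ does not separate its component of $M\cap G$, so some simple closed curve $\kappa\subset M\cap G$ crosses it exactly once.

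We conclude with a trick of Frohman \cite{Fr1}. Let $Y$ be a large truncation of $N$ and $F=M\cap Y$. Push $\kappa$ slightly into the side $C_+$. Since it crosses $\partial D$ once, it is the core of a solid torus boundary summand of $C_+$. So $F$ also divides the exterior of $\kappa$ in $Y$ into compression bodies. A sphere in $G$ enclosing $\kappa$ separates it from $\partial Y$. By (H3) we obtain disjoint spheres, each meeting $F$ in one curve. Their union is homologous to that sphere in the exterior of $\kappa$, so it too separates $\kappa$ from $\partial Y$.

The piece of $Y$ containing $\kappa$ is thus bounded by these spheres alone. Capping it off with balls gives $S^3$, in which $F$ caps off to a surface bounding a handlebody on each side. The genus is positive because $\kappa$ is a core of one of them. By (H1) there is a trivial handle, and we may move it off the capping balls.
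\end{pf}

\subsection{Planar ends}
A planar end may a priori be a limit of other ends, and near it we cannot afford to stabilize. We will place such ends in regions to which lemma \ref{unique} applies. The \emph{level curves} at radius $\rho$ are the radial projections to $S^2$ of the components of $M\cap\partial B_\rho$. A domain is \emph{simple} if all its ends are planar and it is $S^2$, a disc, or an annulus containing exactly one essential level curve at each large radius.

\begin{lem}\label{planar}
Let $P$ be a domain all of whose ends are planar.
\begin{enumerate}
\item For large $R$, each component of $M\setminus B_R$ over $P$ is planar and has one boundary curve.
\item The number $m$ of essential level curves in $P$ is the same at all large radii. It is the largest number of disjoint annular domains in $P$ which are essential in $P$ and have boundary curves of opposite signs.
\item $\Lambda\cap P$ is covered by finitely many disjoint simple domains in $P$.
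\end{enumerate}
\end{lem}
\begin{pf}
By compactness of the set of ends in $P$, the part of $M$ over $P$ outside some ball is planar. Let $U$ be one of its components. For large $R$ all of $\partial U$ lies in one component of $U\cap B_R$, and as $r$ has no local minima $U\cap B_R$ is connected. Since $U$ is planar, (1) follows.

Between two large radii, each component of $M$ over $P$ is therefore planar with exactly one inner boundary curve. If this curve is essential in $P$, so is at least one of the outer ones. The number of essential level curves is thus nondecreasing. At radius $\rho$ each contributes a fixed multiple of $\rho$ to the length of $M\cap\partial B_\rho$, so this number is bounded by the coarea formula and the area growth. It is then constant from some radius $R$ on. Hence a component $U$ of $M\setminus B_R$ over $P$ has one essential level curve at each radius if $\partial U$ is essential, and none otherwise. Level curves generate $H_1(U;\Z_2)$, so its image in $H_1(P;\Z_2)$ is generated by $\partial U$.

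If $P$ is $S^2$ or a disc there is nothing more to prove. Otherwise take a thin compact neighborhood of $\Lambda\cap P$ in $P$, each component $P_k$ of which meets $\Lambda$. By lemma \ref{link}, $P_k$ lies near the link of a single $U$, and each loop in $P_k$ is homotopic in $P$ to the projection of a loop in $U$. So the essential boundary curves of $P_k$ all partition the components of $\partial P$ in the same way, and there are either none or two of them. Add to $P_k$ the discs in $P$ bounded by its inessential boundary curves. We obtain discs and essential annuli, any two disjoint or nested, and we keep the maximal ones.

At large radii each of these annuli contains at most one essential level curve, since such a curve must come from the corresponding $U$. If an annulus contains none, we repeat the construction inside it and obtain only discs. This proves (3), with exactly $m$ annuli, each having boundary curves of opposite signs. Conversely any essential annular domain with opposite signs contains an essential level curve at every large radius, which completes (2).
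\end{pf}

Call a Heegaard region \emph{simple} if its base is a simple domain $P$, the part of $M$ in it is planar, and its large truncations are diffeomorphic to $P\times[0,1]$ as follows: $P\times\{1\}$ is the outer face, and $M$ meets the rest of the boundary in one curve, which is essential if $P$ is an annulus. Lemma \ref{unique} applies to these truncations.

\begin{prop}\label{good}
The regions in lemma \ref{regions} can be chosen so that each is simple or has a nonplanar end in its base.
\end{prop}
\begin{pf}
Let $N$ be one of the regions, with only planar ends in its base. Cover the part of $\Lambda$ in the base by disjoint simple domains $P_j$ contained in the base, and fix a large radius. Suppose some $P_j$ contains more than one level curve. Then one of them, $c$, bounds a disc in $P_j$ containing no other.

Modify $M$ over $P_j$ in a thin shell about this radius. Going outward, first cap off $c$ with a local maximum. Then split a small circle off a neighboring curve with a saddle, and move it to the position of $c$. No local minimum is created, so by lemma \ref{morse} the new surface is Heegaard in the truncation of $N$ at the top of the shell. Capping off $c$ there in the old and new surfaces gives isotopic results. By lemma \ref{cap}, the new surface is the image of $M$ under a diffeomorphism with compact support in $N$.

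Repeat this at a radius where $c$ is absent. After finitely many steps there is a radius $\rho$ at which each $P_j$ contains exactly one level curve. Consider the part of the cone over $P_j$ with $r\ge\rho$. The modified surface is a vertical annulus in a thin slab at its bottom, so this is a Heegaard region by lemma \ref{morse}(1). The surface is planar in it, because within the shell curves only split, and beyond the shell lemma \ref{planar}(1) applies. So it is a simple region. We replace $N$ by the preimages of these regions under the diffeomorphism.
\end{pf}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

The conditions of the theorem are clearly necessary, and for compact shrinkers they are sufficient by \cite{MW}; see also \cite{Mra}. We prove that they are sufficient for any two admissible surfaces $M,M'$. Let $\varphi$ be the given homeomorphism of ends, and mark objects belonging to $M'$ with primes. Since an orientation preserving diffeomorphism of $\R^3$ is isotopic to the identity, it is enough to find one taking $M$ to $M'$.

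\subsection{Matching the spheres at infinity}

\begin{lem}\label{match}
There is a diffeomorphism $h_0(\rho\theta)=\rho f_\rho(\theta)$ of $\R^3$, equal to the identity near the origin, with the following properties. On each compact subset of $\widehat\Omega$ the map $f_\rho$ is independent of $\rho$ for large $\rho$, and the limit is a sign preserving diffeomorphism $\widehat\Omega\to\widehat\Omega'$. For each domain $P$ and large $\rho$, the ends in $f_\rho(P)$ are the images under $\varphi$ of the ends in $P$.
\end{lem}
\begin{pf}
A \emph{match} is a pair $(Q,f)$, where $Q$ is a gap for $M$ and $f$ is an orientation preserving diffeomorphism of $S^2$, such that $f(Q)$ is a gap for $M'$ and $\varphi$ takes the ends in each complementary domain $P$ onto the ends in $f(P)$. By lemma \ref{cuts}, $f$ then preserves signs on $Q$. The pair $(\emptyset,\mathrm{id})$ is a match.

Let $(Q,f)$ be a match, and let $\Gamma$ be a finite family of disjoint curves in $\Omega\setminus Q$, each inducing a cut. We claim there is such a family $\Gamma'\subset\Omega'\setminus f(Q)$ for which the dual trees of $\partial Q\cup\Gamma$ and $f(\partial Q)\cup\Gamma'$ are isomorphic, compatibly with $f$ and $\varphi$. Disjoint curves inducing the same cut are parallel in $\Omega$, and the dual tree of disjoint curves with distinct cuts is determined by those cuts. So it suffices to realize the new cuts one at a time by disjoint curves, and then take parallel copies.

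By hypothesis and lemma \ref{cuts}, the next cut is induced by some curve in a component $G$ of $\Omega'$. The curves already present divide $G$ into finitely many pieces, which form a tree. Each of these curves has ends of only one class of the new cut on one of its sides, because the corresponding curves for $M$ are disjoint. Orient its edge away from that side and take a sink of the tree. Beyond each boundary curve of this piece, and in each component of $S^2\setminus G$, lie ends of only one class. The piece is planar, so it contains a curve separating the two classes. This proves the claim, which also holds with $M$ and $M'$ exchanged.

Call a gap \emph{rigid} if, in each complementary domain $P$, every simple closed curve in $\Omega\cap P$ is contractible or parallel to the boundary in $P$. By the claim, in a match $Q$ is rigid if and only if $f(Q)$ is. Every gap lies in a rigid one. Indeed, adding a neighborhood of an offending curve, together with any complementary pieces missing $\Lambda$, decreases $\sum_P\max(b(P)-3,0)$, where $b(P)$ is the number of boundary curves.

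Now let $(Q,f)$ be a match with $Q$ rigid, and let $Q_1$ be a gap containing $Q$ in its interior. Apply the claim to $\Gamma=\partial Q_1$. In each $f(P)$ the families $f(\Gamma)$ and $\Gamma'$ consist of contractible and boundary parallel curves, and their dual trees correspond. So an isotopy of $f(P)$ fixing its boundary takes one to the other, realizing this correspondence. Thus $f$ is isotopic relative to $Q$ to a map $f_1$ for which $(Q_1,f_1)$ is a match.

Enlarging the gaps alternately for $M$ and for $M'$, we get matches $(Q_i,f_i)$ with $Q_i$ rigid, such that the $Q_i$ exhaust $\widehat\Omega$ and the $f_i(Q_i)$ exhaust $\widehat\Omega'$. For $\rho\in[i,i+1]$ let $f_\rho$ be the isotopy from $f_i$ to $f_{i+1}$, made stationary near the integers.
\end{pf}

We transport the domains, gaps, signs and regions of $M$ by $h_0$. They then coincide with those of $M'$, and the same domains contain nonplanar ends. By lemma \ref{planar}(2) the same domains are simple. Since $h_0$ preserves $r$, the function $r$ is Morse without local minima on $h_0(M)$ outside a compact set, and lemmas \ref{handles} and \ref{planar} and proposition \ref{good} hold for $h_0(M)$ as well as for $M'$. These statements concern neighborhoods of infinity, so they also hold for images under compactly supported diffeomorphisms.

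\subsection{The back and forth argument}
Let $\Sigma,\Sigma'$ be images of $h_0(M),M'$ under compactly supported diffeomorphisms. Let $\NN$ be a finite disjoint union of regions containing both surfaces outside a compact set. We call $(\Sigma,\Sigma',\NN)$ a \emph{stage} if:
\begin{enumerate}
\item $\Sigma$ and $\Sigma'$ agree, together with their sides, outside $\NN$ and near $\partial\NN$.
\item Each component of $\NN$ is a Heegaard region for both surfaces.
\item Each component has a nonplanar end in its base, or is simple for both, or is $\R^3$.
\end{enumerate}
Thus $(h_0(M),M',\R^3)$ is a stage.

\begin{lem}\label{step}
Given a stage $(\Sigma,\Sigma',\NN)$ and a compact set $K$, there are a diffeomorphism $g$ with compact support in $\NN$ and a set $\NN_1\subset\NN\setminus K$ such that $(\Sigma,g(\Sigma'),\NN_1)$ is a stage. The same holds with the roles of $\Sigma$ and $\Sigma'$ exchanged.
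\end{lem}
\begin{pf}
By proposition \ref{good}, choose $\NN_1$ in the interior of $\NN\setminus K$ to be a union of Heegaard regions for $\Sigma$, each simple or with a nonplanar end, which contains $\Sigma$ outside a compact set. It then also contains $\Sigma'$ outside a compact set. Fix a large $\rho$. We build a surface $H$ which equals $\Sigma$ in $B_\rho$ and $\Sigma'$ outside $B_{\rho+1}$, and in the shell between lies in $\NN_1$ and has no local minima of $r$.

Let $P$ be a domain in the base of $\NN_1$. The level curves of $\Sigma$ at radius $\rho$ and of $\Sigma'$ at radius $\rho+1$ are two nonempty systems of curves in $P$, inducing the same signs along $\partial P$. Join them by a generic family of cooriented systems, with births, deaths and saddles, which is never empty. For instance, make them share a small segment by an isotopy and then interpolate between defining functions. If $P$ is the base of a simple region we use no saddles: we kill inessential curves until one curve is left, move it by an isotopy, and create the remaining curves of the second system. In all cases, replace each birth by splitting a small circle off a neighboring curve. This defines $H$.

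By lemma \ref{morse}(1), $H$ is Heegaard in the truncations of the components of both $\NN$ and $\NN_1$ at all radii from $\rho+1$ on. Over the base of a simple component of $\NN_1$ no curves merge in the shell. So by lemma \ref{planar}(1) each component of $H\setminus B_\rho$ there is planar with one boundary curve. In particular such a component of $\NN_1$ is simple for $H$.

Let $N$ be a component of $\NN$ and $Y=N_{\rho+1}$. Then $H\cap Y$ and $\Sigma'\cap Y$ are Heegaard surfaces with the same boundary. Suppose first that all ends in the base of $N$ are planar. The components of $\NN_1$ in $N$ are then simple, so $H\cap Y$ has the genus of $\Sigma\cap N_\rho$. If $N$ is simple, both surfaces in $Y$ are planar. If $N=\R^3$, both have the common finite genus of $M$ and $M'$, as $\rho$ is large. In either case lemma \ref{unique} gives a diffeomorphism supported in $Y$ taking $\Sigma'\cap Y$ to $H\cap Y$.

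Otherwise some component $N^1\subset N$ of $\NN_1$ has a nonplanar end in its base. By (H2), $H\cap Y$ with $k$ trivial handles is equivalent to $\Sigma'\cap Y$ with $k'$ trivial handles, for some $k,k'$. We place the $k$ handles in $N^1$. By lemma \ref{handles}, $\Sigma'$ has $k'$ disjoint trivial handles in $N^1\setminus B_{\rho+1}$. Slide them along $\Sigma'$ into $Y$, by an isotopy with compact support in $N$, and then apply the equivalence. This takes $\Sigma'\cap N$ to the surface obtained from $H\cap N$ by adding $k$ trivial handles and deleting $k'$, all inside $N^1$. So $N^1$ is a Heegaard region for it.

Let $g$ be the composition of these diffeomorphisms over all $N$. Outside $\NN_1$ and near its boundary, $g(\Sigma')$ agrees with $H$ and hence with $\Sigma$.
\end{pf}

Apply lemma \ref{step} repeatedly to get stages $(g_ih_0(M),g_i'(M'),\NN_i)$, alternating the surface which is kept fixed. At the $i$th step take $K=g_i(B_i)$ if the first surface is kept, and $K=g_i'(B_i)$ if the second is. Each new diffeomorphism is supported in the current $\NN_i$, so the open sets
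\[
U_i=\R^3\setminus g_i^{-1}(\NN_i),\qquad U_i'=\R^3\setminus g_i'^{-1}(\NN_i)
\]
increase. By the choice of $K$, both sequences exhaust $\R^3$. The map $g_i'^{-1}g_i$ takes $U_i$ onto $U_i'$ and $h_0(M)\cap U_i$ onto $M'\cap U_i'$, and on $U_i$ it agrees with all the later maps. These maps therefore define an orientation preserving diffeomorphism of $\R^3$ taking $h_0(M)$ to $M'$. This proves theorem \ref{main}. \hfill$\square$

\begin{pf}[Proof of corollary \ref{cor}]
Start with a plane or a round cylinder, and attach trivial handles in disjoint unit balls going out along its ends. Each handle can be formed by splitting off a small circle and merging it back, so that $r$ has only two saddles on it. The resulting surface is admissible: items (1) and (2) of theorem \ref{arcs} hold for the plane and cylinder, and they survive because the handles are trivial and their diameters in $\BB$ tend to zero. These models realize every genus and every compatible choice of nonplanar ends. With one end there are no cuts. With two ends there is exactly one, by lemma \ref{cuts}, and we may choose its sign by labeling the sides. We have proved theorem \ref{main} for all admissible surfaces, so the corollary follows.
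\end{pf}

\section{Concluding remarks}\label{remarks}

We first show that the Heegaard property in balls cannot replace item (2) of theorem \ref{arcs}. Start with the union of the $z$-axis and the positive $x$-axis. Attach to the latter a sequence of disjoint spirals going to infinity, each of which leaves it, winds $k\geq 1$ times around the $z$-axis with $r$ increasing, and rejoins it. Let $M_k$ be the boundary of a thin neighborhood of this graph. Away from the origin $r$ has no local minima on $M_k$, so by lemma \ref{morse} it is a Heegaard surface of every large ball.

Each $M_k$ has two planar ends and one nonplanar end. The linking numbers with the $z$-axis of distant cycles in the nonplanar end form the group $k\Z$. In particular no plane cuts this end off from the other two, and the cuts are the same for all $k$. But the group $k\Z$ is an isotopy invariant, so no two of these surfaces are isotopic. They fail item (2) because neighboring turns of a distant spiral are close in $\BB$ and are not joined by a small path.

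Theorem \ref{arcs} and lemma \ref{link} hold in every dimension. For instance, the ends of any properly embedded shrinker in $\R^{n+1}$ correspond bijectively to the components of the link of its asymptotic cone. The rest of the argument relies on three dimensional topology.

Finally, theorem \ref{main} does not say which data are realized by shrinkers. Even for finite topology it is not known which graphs at infinity occur \cite{CF}, although every finite number of ends does \cite{SZ}. Whether a properly embedded shrinker can have infinite genus also remains unanswered here. By lemma \ref{handles}, any such shrinker would have trivial handles accumulating at each of its nonplanar ends.

\begin{thebibliography}{99}

\bibitem{Bon} Francis Bonahon. \textit{Cobordism of automorphisms of surfaces}. Ann. Sci. \'Ecole Norm. Sup. 16 (1983), 237--270.

\bibitem{CG} Andrew Casson and Cameron Gordon. \textit{Reducing Heegaard splittings}. Topology Appl. 27 (1987), 275--283.

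\bibitem{CCMS} Otis Chodosh, Kyeongsu Choi, Christos Mantoulidis, and Felix Schulze. \textit{Mean curvature flow with generic initial data}. Invent. Math. 237 (2024), 121--220.

\bibitem{CF} Sabine Chu and Giada Franz. \textit{Unknottedness of free boundary minimal surfaces and self-shrinkers}. Calc. Var. Partial Differential Equations 64 (2025). arXiv:2412.16785.

\bibitem{DX} Qi Ding and Y.L. Xin. \textit{Volume growth, eigenvalue and compactness for self-shrinkers}. Asian J. Math. 17 (2013), 443--456.

\bibitem{Fr1} Charles Frohman. \textit{The topological uniqueness of triply periodic minimal surfaces in $\R^3$}. J. Differential Geom. 31 (1990), 277--283.

\bibitem{Fr2} Charles Frohman. \textit{Heegaard splittings of the three-ball} (1992).

\bibitem{FM1} Charles Frohman and William Meeks III. \textit{The topological uniqueness of complete one-ended minimal surfaces and Heegaard surfaces in $\R^3$}. J. Amer. Math. Soc. 10 (1997), 495--512.

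\bibitem{FM2} Charles Frohman and William Meeks III. \textit{The topological classification of minimal surfaces in $\R^3$}. Ann. of Math. 167 (2008), 681--700.

\bibitem{Hem} John Hempel. \textit{3-Manifolds}. Ann. of Math. Studies 86, Princeton University Press, 1976.

\bibitem{JTZ} Andr\'as Juh\'asz, Dylan Thurston, and Ian Zemke. \textit{Naturality and mapping class groups in Heegaard Floer homology}. Mem. Amer. Math. Soc. 273 (2021). arXiv:1210.4996.

\bibitem{L} Blaine Lawson. \textit{The unknottedness of minimal embeddings}. Invent. Math. 11 (1970), 183--187.

\bibitem{Me} William Meeks III. \textit{The topological uniqueness of minimal surfaces in three dimensional Euclidean space}. Topology 20 (1981), 389--410.

\bibitem{MY} William Meeks III and Shing-Tung Yau. \textit{The topological uniqueness of complete minimal surfaces of finite topological type}. Topology 31 (1992), 305--316.

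\bibitem{Mra} Alexander Mramor. \textit{An unknottedness result for noncompact self shrinkers}. arXiv:2005.01688.

\bibitem{Mra2} Alexander Mramor. \textit{An unknottedness result for self shrinkers with multiple ends}. arXiv:2011.09373.

\bibitem{MW} Alexander Mramor and Shengwen Wang. \textit{On the topological rigidity of compact self shrinkers in $\R^3$}. Int. Math. Res. Not. (2020), rny050.

\bibitem{NZ} Keaton Naff and Jonathan Zhu. \textit{Half-space intersection properties for minimal hypersurfaces}. Preprint, 2024.

\bibitem{Sch} Martin Scharlemann. \textit{A strong Haken theorem}. Algebr. Geom. Topol. 24 (2024). arXiv:2003.08523.

\bibitem{SZ} Guanhua Shao and Jiahua Zou. \textit{Self-shrinkers with any number of ends in $\R^3$ by stacking $\R^2$}. arXiv:2507.18825.

\bibitem{Song} Antoine Song. \textit{A maximum principle for self-shrinkers and some consequences}. arXiv:1412.4755.

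\bibitem{SW} Ao Sun and Zhichao Wang. \textit{Compactness of self-shrinkers in $\R^3$ with fixed genus}. Adv. Math. 367 (2020). arXiv:1811.05387.

\bibitem{Tay} Scott Taylor. \textit{On non-compact Heegaard splittings}. Algebr. Geom. Topol. 7 (2007). arXiv:math/0602581.

\bibitem{Wa1} Friedhelm Waldhausen. \textit{Heegaard-Zerlegungen der 3-Sph\"are}. Topology 7 (1968), 195--203.

\bibitem{Wa2} Friedhelm Waldhausen. \textit{On irreducible 3-manifolds which are sufficiently large}. Ann. of Math. 87 (1968), 56--88.

\bibitem{Lu} Lu Wang. \textit{Asymptotic structure of self-shrinkers}. arXiv:1610.04904.

\end{thebibliography}
\end{document}
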